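# Optimal estimation of a quantum state from adversarially corrupted copies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum state tomography is usually analysed under the assumption that one holds $n$ perfect copies of the unknown state. We consider an adversary who may hold a purification of all the copies and who tampers with a fraction $\epsilon$ of them, possibly chosen in superposition. For a state of rank $r$ in dimension $d$, we prove that Keyl's estimator has trace distance error at most $(1+\eta)\epsilon+O(\sqrt{rd\log(e/\eta)/n})$ for every $\eta\in(0,1]$, and infidelity $O(\epsilon+rd/n)$. Both rates are minimax optimal for $r\ge2$, and the coefficient of $\epsilon$ in the first bound cannot be taken below one. The estimator uses neither $r$ nor $\epsilon$. The proofs rest on an exact identity for Keyl's measurement that holds for arbitrary input states.

## 1 Introduction

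Estimating an unknown density matrix is a basic task of quantum statistics. Its cost is well understood when the data are independent and identical copies. To learn a state of rank $r$ in dimension $d$ within trace distance $\alpha$, of the order of $rd/\alpha^2$ copies are necessary and sufficient (O'Donnell and Wright, 2016; Haah et al., 2017; Scharnhorst et al., 2025). The optimal procedures measure all the copies jointly, and their analysis relies on the input being an exact tensor power. A single faulty copy already violates this assumption.

Classical robust statistics asks for guarantees that survive when an adversary inspects the sample and replaces a fraction $\epsilon$ of it. The goal is an error equal to the clean minimax rate plus a term that depends on $\epsilon$ but not on the dimension (Diakonikolas and Kane, 2023). We study the corresponding quantum question: can a state be learned to trace distance $O(\epsilon)$, from the optimal number $O(rd/\epsilon^2)$ of copies, when $\epsilon n$ of them are adversarially corrupted?

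We show that it can, and we determine the minimax rate in both trace distance and fidelity. The bounds are nonasymptotic and have explicit constants. They are attained by the estimator of Keyl (2006) without any modification. Our results concern the number of copies only; we make no claim about the gate complexity of the measurement.

### 1.1 Mathematical framework

There are $n$ registers, each with state space $\mathbb C^d$, and a finite-dimensional environment held by the adversary. An operator on the whole system has *weight at most $s$* if it is a linear combination of operators, each acting only on the environment and on at most $s$ registers. This is the usual notion of weight from quantum error correction (Knill and Laflamme, 1997). We assume the following.

**(C1)** The registers and the environment start in a joint state $\Omega$ whose marginal on the registers is $\rho_1\otimes\cdots\otimes\rho_n$. The parameter of interest is $\rho=\frac1n\sum_i\rho_i$.

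**(C2)** The adversary applies a channel whose Kraus operators $K_j$ have weight at most $s$. The statistician receives the registers, in the state
$$\sigma=\operatorname{tr}_{\rm env}\sum_jK_j\Omega K_j^* .$$

We write $\epsilon=s/n$. The main case is $\rho_1=\dots=\rho_n=\rho$, but the extra generality costs nothing.

The channel may depend on the states $\rho_i$ and on the measurement to be used. Since $\Omega$ may be a purification, the adversary can learn about every register before deciding which ones to replace. In particular, if $\rho$ is diagonal and the environment records the basis label of each register, the model contains classical adversarial contamination.

### 1.2 Notation

For a Hermitian matrix $M$, we denote by $\|M\|$ and $\|M\|_1$ its operator and trace norms, and by $M_+$ its positive part. The difference between its largest and smallest eigenvalues is $w(M)$, and $M_{[k]}$ is its upper left $k\times k$ block. The trace distance and the fidelity of two states are
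$$D(\rho,\rho')=\tfrac12\|\rho-\rho'\|_1,\qquad F(\rho,\rho')=\big\|\sqrt\rho\sqrt{\rho'}\big\|_1^2 .$$
The sum of all eigenvalues of $\rho$ except the $r$ largest is $\tau_r(\rho)$. Haar probability measure on the unitary group $\mathrm U(d)$ is written $dU$.

### 1.3 Robust estimator by a collective measurement

By Schur–Weyl duality, the action of $\mathrm{GL}_d(\mathbb C)$ on $(\mathbb C^d)^{\otimes n}$ decomposes orthogonally as
$$g^{\otimes n}=\bigoplus_\lambda\pi_\lambda(g)\otimes I .$$
The sum runs over integer vectors $\lambda_1\ge\dots\ge\lambda_d\ge0$ with sum $n$. Each $\pi_\lambda$ is irreducible under $\mathrm U(d)$, has dimension $m_\lambda$, and satisfies $\pi_\lambda(g^*)=\pi_\lambda(g)^*$. It has a unit highest weight vector $v_\lambda$, for which
$$\pi_\lambda(T)v_\lambda=\Big(\prod_kT_{kk}^{\lambda_k}\Big)v_\lambda\qquad\text{for every upper triangular }T. \tag{1}$$
Define
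$$\Pi_\lambda(U)=m_\lambda\,\pi_\lambda(U)v_\lambda v_\lambda^*\pi_\lambda(U)^*\otimes I$$
on the summand indexed by $\lambda$, and zero on the others. Schur's lemma gives $\sum_\lambda\int\Pi_\lambda(U)\,dU=I$.

Keyl's measurement returns a pair $(\lambda,U)$ with law $\operatorname{tr}(\sigma\Pi_\lambda(U))\,dU$. The estimator is
$$\hat\rho=U\operatorname{diag}(\lambda/n)U^* . \tag{2}$$

The rationale is as follows. For a fixed bounded observable $M$, measuring $M$ on every register and averaging is robust, because the adversary controls only $s$ terms of the average. These averages do not commute for different $M$, so they cannot all be measured. We show that the single outcome (2) nevertheless inherits their exponential moments, up to a bias of order $d\|M\|_1/n$, whatever the input state.

Section 2 states the risk bounds. Section 3 discusses their optimality and earlier work, and Section 4 contains the proofs.

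## 2 Theoretical results

The first result concerns the trace distance.

**Theorem 1.** *Let (C1) and (C2) hold. For every $r\in\{1,\dots,d\}$, $\eta\in(0,1]$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$D(\hat\rho,\rho)\le(1+\eta)\bigg\{\epsilon+\tau_r(\rho)+\frac{rd}n+\Big(\frac{2rd\log(17/\eta)+\log(1/\delta)}{n}\Big)^{1/2}\bigg\}.$$

If $\rho$ has rank $r$, then $\tau_r(\rho)=0$, and $n\ge(rd+\log(1/\delta))/\epsilon^2$ copies give error $O(\epsilon)$. The contamination term involves neither the dimension nor the rank. This holds even though the corrupted registers may be entangled with each other and may occupy all of $\mathbb C^d$.

The estimator has no tuning parameter. The bound can therefore be optimised over $r$, and it adapts to states that are only approximately of low rank.

The second result concerns the fidelity.

**Theorem 2.** *Let (C1) and (C2) hold, and let $\rho$ have rank $r$. For every $\delta\in(0,1)$, with probability at least $1-\delta$,*
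$$1-F(\hat\rho,\rho)\le116\,\Big(\epsilon+\frac{rd+\log(1/\delta)}n\Big).$$

Neither theorem implies the other. Converting Theorem 2 to trace distance gives only $\sqrt\epsilon$. Converting Theorem 1 to infidelity gives only $\sqrt{rd/n}$.

## 3 Discussion

**Lower bounds.** The terms involving $rd$ are necessary even without corruption. For small $\alpha$ and a constant success probability, learning all states of rank at most $r$ requires $\Omega(rd/\alpha^2)$ copies for trace distance $\alpha$ (Scharnhorst et al., 2025). It requires $\Omega(rd/\alpha)$ copies for infidelity $\alpha$ (Yuen, 2023). The terms involving $\epsilon$ are necessary by the classical two-point argument.

**Proposition 1.** *Let $d\ge2$, $0<\epsilon\le1/2$ and $\eta\in(0,1)$. For every estimator $\tilde\rho$, there are a state $\rho$ of rank at most two and an adversary acting on $\rho^{\otimes n}$ as in (C1)–(C2) such that*
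$$\mathbf P\big(D(\tilde\rho,\rho)\ge(1-\eta)\epsilon\big)\ge\tfrac12-e^{-\eta^2s/2}.$$
*The same statement holds for the event $1-F(\tilde\rho,\rho)\ge(1-\eta)\epsilon/2$.*

Thus, for $r\ge2$ and a small fixed failure probability, the minimax rates are
$$\min\{1,\ \epsilon+\sqrt{rd/n}\}\quad\text{in trace distance},\qquad \min\{1,\ \epsilon+rd/n\}\quad\text{in infidelity}.$$
If $d$ and $\epsilon\le1/2$ are fixed and $n\to\infty$, the minimax trace distance error tends to exactly $\epsilon$.

**Why a reduction to the clean case is not enough.** One may try to dominate $\sigma$ by a multiple of a mixture of tensor powers and then apply a tail bound for clean tomography. The multiple is in general exponential in $s$, while an error of size $\alpha$ has clean probability about $e^{-cn\alpha^2}$. This route therefore stops at $\alpha\approx\sqrt\epsilon$. In our argument the factor paid for corruption is $e^{s\,w(M)}$, which shrinks with the size of the test $M$. This is what produces the linear dependence on $\epsilon$.

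**Almost i.i.d. states.** Let $\psi$ be a purification of $\rho$. Following Renner (2007), let $\Psi$ be a unit vector in the span of the vectors that equal $\psi$ on all but $s$ of $n$ sites. Such a state need not be produced by a channel as in (C2). Both theorems remain valid for its marginal on the registers, with $\log(1/\delta)$ replaced by $\log(1/\delta)+s\log(en/s)$; see Remark 1.

**Other related work.** The closest work we know is that of Aliakbarpour et al. (2025), in which the adversary corrupts a fraction $\epsilon$ of the *outcomes* of nonadaptive single-copy measurements. They show that the optimal error is then $\epsilon\sqrt r$ up to logarithmic factors. Our adversary acts on the copies before they are measured, so the two results concern different models. Single-copy measurements cannot reach our sample size in any case, since they need $\Omega(d^3/\alpha^2)$ clean copies at full rank (Chen et al., 2023).

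Tomography beyond the i.i.d. assumption has been approached through de Finetti type reductions by Christandl and Renner (2012) and by Fawzi et al. (2024), the latter with a polynomial overhead in the number of copies. De Palma et al. (2025) study testing the average of nonidentical product states. For clean data, the optimal fidelity rate is due to Pelecanos, Spilecki and Wright (2025), who analyse a debiased version of (2). Pelecanos, Spilecki, Tang and Wright (2025) obtain it with high probability by a different measurement. To the best of our knowledge, optimal rates under corruption of the copies have not been established before.

On the technical side, Keyl (2006) and Botero et al. (2021) derive large deviation principles using the products of principal minors that appear below, with prefactors polynomial in $n$. Lemma 1 replaces such estimates by an identity. It computes a contravariant symbol in the sense of Berezin (1975), and it is a form of the classical change of variables on the flag manifold (see Knapp, 1986). We include a direct proof. Lemma 3 uses the standard fact that an operator of small weight changes an additive observable only slightly, as in Kuwahara et al. (2017).

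## 4 Technical results and proofs

The proofs of the two theorems share three steps and differ only in the fourth.

- **Step 1.** We write $A^{\otimes n}$ exactly as an integral of an explicit function against Keyl's measurement.
- **Step 2.** We compare this function with $(\operatorname{tr}\hat\rho A^{-1})^{-n}$.
- **Step 3.** We bound the effect of the adversary on $\operatorname{tr}(\sigma A^{\otimes n})$.
- **Step 4.** We apply the resulting moment inequality to a finite family of tests adapted to the loss.

### 4.1 An exponential moment inequality

Let $B\succ0$ have the Cholesky factorisation $B=L^*L$, with $L$ upper triangular and $L_{kk}>0$. For $\mu\in\mathbb R^d$, put $\mu_{d+1}=0$ and
$$\Delta_\mu(B)=\prod_{k=1}^dL_{kk}^{2\mu_k}=\prod_{k=1}^d(\det B_{[k]})^{\mu_k-\mu_{k+1}} .$$
Let $\kappa\in\mathbb R^d$ have coordinates $\kappa_k=d+1-2k$.

**Lemma 1.** *For every $d\times d$ matrix $A\succ0$,*
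$$A^{\otimes n}=\sum_\lambda\int\frac{\Pi_\lambda(U)}{\Delta_{\lambda+\kappa}(U^*A^{-1}U)}\,dU .$$
*Consequently, for every input state $\sigma$,*
$$\mathbf E\big[\Delta_{\lambda+\kappa}(U^*A^{-1}U)^{-1}\big]=\operatorname{tr}(\sigma A^{\otimes n}).$$

*Proof.* Fix $\lambda$ and write $\pi=\pi_\lambda$ and $v=v_\lambda$. The symbols $c_1,c_2,\dots$ denote positive constants that do not depend on $A$. Let $Z_0$ be a $d\times d$ matrix of independent standard complex Gaussians, and let $Z=A^{1/2}Z_0$. We compute
$$G=\mathbf E\big[\pi(Z)vv^*\pi(Z)^*\big]$$
in two ways.

First, the law of $Z_0$ is invariant under left multiplication by unitaries. By Schur's lemma, $\mathbf E[\pi(Z_0)vv^*\pi(Z_0)^*]=c_1I$. Hence $G=c_1\pi(A)$.

Second, $Z$ has density proportional to $(\det A)^{-d}\exp(-\operatorname{tr}Z^*A^{-1}Z)$, with a constant independent of $A$. Write $Z=UT$, with $U$ unitary and $T$ upper triangular with positive diagonal. In these coordinates Lebesgue measure is
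$$c_2\prod_kT_{kk}^{2(d-k)+1}\,dT\,dU,$$
where $dT$ is Lebesgue measure on the entries of $T$ (see Edelman and Rao, 2005). For each $U$, factor $U^*A^{-1}U=L^*L$ as above. By (1),
$$G=c_3(\det A)^{-d}\int\pi(U)vv^*\pi(U)^*\bigg[\int\prod_kT_{kk}^{2\lambda_k+2(d-k)+1}\,e^{-\operatorname{tr}(LT)^*(LT)}\,dT\bigg]dU .$$

In the inner integral, substitute $T'=LT$. This is a bijection of the upper triangular matrices with positive diagonal, and $T'_{kk}=L_{kk}T_{kk}$. As a linear map it is triangular, with multiplier $L_{kk}$ on each entry of row $k$. That row has one real entry and $d-k$ complex entries, so the Jacobian is $\prod_kL_{kk}^{2(d-k)+1}$. The inner integral therefore equals
$$c_4\prod_kL_{kk}^{-2\lambda_k-4(d-k)-2}.$$
Since $(\det A)^{-d}=\prod_kL_{kk}^{2d}$, the total exponent of $L_{kk}$ is $-2(\lambda_k+\kappa_k)$. Comparing the two expressions for $G$, we obtain
$$\pi(A)=c_5\int\frac{\pi(U)vv^*\pi(U)^*}{\Delta_{\lambda+\kappa}(U^*A^{-1}U)}\,dU .$$
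Taking $A=I$ and then the trace gives $c_5=m_\lambda$. Summing over $\lambda$ proves the first claim. The second follows by taking the trace against $\sigma$. ∎

**Lemma 2.** *For every Hermitian $M$, every $c\in\mathbb R$ and every outcome $(\lambda,U)$,*
$$\Delta_{\lambda+\kappa}(U^*e^{-M}U)\le(\operatorname{tr}\hat\rho e^{-M})^n\,e^{(d-1)\|M-cI\|_1}.$$

*Proof.* Put $B=U^*e^{-M}U$, and note that $\Delta_{\lambda+\kappa}=\Delta_\lambda\Delta_\kappa$.

All the exponents $\lambda_k-\lambda_{k+1}$ are nonnegative. Hadamard's inequality $\det B_{[k]}\le\prod_{i\le k}B_{ii}$ and the arithmetic–geometric mean inequality give
$$\Delta_\lambda(B)\le\prod_iB_{ii}^{\lambda_i}\le\Big(\sum_i\frac{\lambda_i}nB_{ii}\Big)^n=(\operatorname{tr}\hat\rho e^{-M})^n .$$

The coordinates of $\kappa$ sum to zero, so $\Delta_\kappa(B)=\Delta_\kappa(B')$ for $B'=e^cB$. Let $a=\operatorname{tr}(\log B')_+$ and $b=\operatorname{tr}(-\log B')_+$. Then $a+b=\|M-cI\|_1$ and $\log\det B'=a-b$. By eigenvalue interlacing, $\det B'_{[k]}$ is at most the product of the $k$ largest eigenvalues of $B'$, and hence at most $e^a$. Therefore
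$$\begin{aligned}\log\Delta_\kappa(B')&=2\sum_{k<d}\log\det B'_{[k]}-(d-1)\log\det B'\\&\le2(d-1)a-(d-1)(a-b)=(d-1)(a+b).\end{aligned}$$
Multiplying the two bounds proves the lemma. ∎

**Lemma 3.** *Under (C1) and (C2), for every Hermitian $M$,*
$$\operatorname{tr}\big(\sigma(e^M)^{\otimes n}\big)\le e^{s\,w(M)}(\operatorname{tr}\rho e^M)^n .$$

*Proof.* Let $H$ be the sum over the registers of $M$ acting on that register, so that $e^H=(e^M)^{\otimes n}$. We extend $H$ by the identity on the environment. Put $h=s\,w(M)$, and let $P_x$ be the spectral projector of $H$ onto $(x,\infty)$.

Work in a product basis made of eigenvectors of $M$. An operator acting on the environment and on at most $s$ registers has zero matrix elements between basis vectors whose $H$-eigenvalues differ by more than $h$. By linearity, the same is true of each $K_j$. Thus $P_{x+h}K_j=P_{x+h}K_jP_x$. Since $\sum_jK_j^*K_j=I$, it follows that
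$$\sum_jK_j^*P_{x+h}K_j=P_x\Big(\sum_jK_j^*P_{x+h}K_j\Big)P_x\preceq P_x .$$
Multiply by $e^x$ and integrate over $\mathbb R$. As $\int e^xP_x\,dx=e^H$, this yields
$$\sum_jK_j^*e^HK_j\preceq e^he^H .$$
Taking the trace against $\Omega$ gives $\operatorname{tr}(\sigma e^H)\le e^h\prod_i\operatorname{tr}(\rho_ie^M)$. The arithmetic–geometric mean inequality completes the proof. ∎

Lemmas 1–3, applied with $A=e^M$, give the inequality on which the rest of the paper relies.

**Proposition 2.** *Under (C1) and (C2), for every Hermitian $M$ and every $c\in\mathbb R$,*
$$\mathbf E\big[(\operatorname{tr}\hat\rho e^{-M})^{-n}\big]\le\exp\big\{s\,w(M)+d\|M-cI\|_1\big\}\,(\operatorname{tr}\rho e^M)^n . \tag{3}$$

**Remark 1.** Let $\Psi$ be an almost i.i.d. vector as in Section 3. It has an orthogonal decomposition $\Psi=\sum_{|S|\le s}\Psi_S$, where $\Psi_S$ equals $\psi$ on the sites outside $S$ and lies in $(\psi^\perp)^{\otimes S}$ on $S$. Each term satisfies
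$$\langle\Psi_S,e^H\Psi_S\rangle\le\|\Psi_S\|^2\,\|e^M\|^{|S|}(\operatorname{tr}\rho e^M)^{n-|S|}\le\|\Psi_S\|^2\,e^{s\,w(M)}(\operatorname{tr}\rho e^M)^n .$$
There are at most $(en/s)^s$ terms. By the Cauchy–Schwarz inequality, Lemma 3 and inequality (3) hold with this additional factor. The proofs below use (3) only through Markov's inequality, so the factor multiplies the failure probability.

### 4.2 Risk bound in trace distance

We first treat a single observable.

**Lemma 4.** *If $0\preceq M\preceq I$ and $x>0$, then*
$$\mathbf P\Big(\operatorname{tr}M(\rho-\hat\rho)>\frac{s+d\operatorname{tr}M}n+x\Big)\le e^{-nx^2}.$$

*Proof.* For every state $\omega$ and real $t$, Hoeffding's lemma, applied to the spectral distribution of $M$, gives
$$\operatorname{tr}\omega e^{tM}\le\exp(t\operatorname{tr}\omega M+t^2/8).$$
Let $t>0$ and apply (3) to $-tM$ with $c=0$. Using Hoeffding's bound for both $\hat\rho$ and $\rho$, we get
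$$\mathbf E\exp\{nt\operatorname{tr}M(\rho-\hat\rho)\}\le\exp\{t(s+d\operatorname{tr}M)+nt^2/4\}.$$
Markov's inequality with $t=2x$ proves the claim. ∎

*Proof of Theorem 1.* Write $\rho=\rho'+\rho''$, where $\rho'$ is the part corresponding to the $r$ largest eigenvalues. Since $\rho'-\hat\rho\preceq\rho'$, the matrix $\rho'-\hat\rho$ has at most $r$ positive eigenvalues. Let $P$ be the projector onto their eigenvectors. Then
$$D(\hat\rho,\rho)=\operatorname{tr}(\rho-\hat\rho)_+\le\operatorname{tr}(\rho'-\hat\rho)_++\tau_r(\rho)\le\operatorname{tr}P(\rho-\hat\rho)+\tau_r(\rho). \tag{4}$$

The $d\times r$ complex matrices of operator norm at most one form the unit ball of a real normed space of dimension $2rd$. This ball contains an $(\eta/8)$-net $\mathcal N$ with at most $(17/\eta)^{2rd}$ elements. For $V_0\in\mathcal N$, the matrix $V_0V_0^*$ lies between $0$ and $I$ and has trace at most $r$. By Lemma 4 and the union bound, with probability at least $1-\delta$,
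$$\max_{V_0\in\mathcal N}\operatorname{tr}V_0V_0^*(\rho-\hat\rho)\le\epsilon+\frac{rd}n+\Big(\frac{2rd\log(17/\eta)+\log(1/\delta)}n\Big)^{1/2}. \tag{5}$$

Write $P=VV^*$ with $V$ in the ball, and choose $V_0\in\mathcal N$ with $\|V-V_0\|\le\eta/8$. Then $\|P-V_0V_0^*\|\le\eta/4$, so
$$\operatorname{tr}(P-V_0V_0^*)(\rho-\hat\rho)\le\frac\eta4\|\rho-\hat\rho\|_1=\frac\eta2D(\hat\rho,\rho).$$
Together with (4), this bounds $(1-\eta/2)D(\hat\rho,\rho)$ by $\tau_r(\rho)$ plus the right-hand side of (5). Finally, $(1-\eta/2)^{-1}\le1+\eta$ for $\eta\le1$. ∎

### 4.3 Risk bound in fidelity

We now use tests of small variance under $\rho$, in the spirit of the Le Cam–Birgé approach to Hellinger estimation. Let $\mathcal S$ be the range of $\rho$ and set
$$\nu^2=116\,\frac{s+rd+\log(1/\delta)}n .$$
Let $\mathcal L$ be the real vector space of Hermitian matrices that are block diagonal for $\mathcal S\oplus\mathcal S^\perp$ and scalar on $\mathcal S^\perp$. Its dimension is at most $r^2+1\le2rd$. The set
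$$\mathcal K=\{M\in\mathcal L:\ \|M\|\le1,\ \operatorname{tr}\rho M^2\le\nu^2\}$$
is the unit ball of a norm on $\mathcal L$.

**Lemma 5.** *With probability at least $1-\delta$, we have $\operatorname{tr}M(\hat\rho-\rho)\le\nu^2$ for all $M\in\mathcal K$.*

*Proof.* Fix $M\in\mathcal K$ and put $M'=-\log(I-M/8)$. Then $w(M')\le\log(9/7)\le3/8$.

Let $c$ be the eigenvalue of $M'$ on $\mathcal S^\perp$, or any eigenvalue of $M'$ if $r=d$. The matrix $M'-cI$ has rank at most $r$ and norm at most $w(M')$. Hence $\|M'-cI\|_1\le3r/8$.

The inequalities $1-y\le e^{-y}$ and $(1-y)^{-1}\le1+y+2y^2$, valid for $|y|\le1/2$, give
$$(\operatorname{tr}\hat\rho e^{-M'})^{-n}\ge\exp\Big\{\frac n8\operatorname{tr}M\hat\rho\Big\},\qquad\operatorname{tr}\rho e^{M'}\le\exp\Big\{\frac18\operatorname{tr}M\rho+\frac{\nu^2}{32}\Big\}.$$
Applying (3) to $M'$, we obtain
$$\mathbf E\exp\Big\{\frac n8\operatorname{tr}M(\hat\rho-\rho)\Big\}\le\exp\Big\{\frac38(s+rd)+\frac{n\nu^2}{32}\Big\}.$$
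Thus, for every $u>0$, with probability at least $1-e^{-u}$,
$$\operatorname{tr}M(\hat\rho-\rho)\le\frac{3(s+rd)+8u}n+\frac{\nu^2}4 .$$

The ball $\mathcal K$ contains a $\frac12$-net, in its own norm, with at most $5^{2rd}$ elements. The supremum of a linear functional over $\mathcal K$ is at most twice its maximum over this net. Take $u=2rd\log5+\log(1/\delta)$ and apply the union bound. With probability at least $1-\delta$,
$$\sup_{M\in\mathcal K}\operatorname{tr}M(\hat\rho-\rho)\le\frac{6s+58rd+16\log(1/\delta)}n+\frac{\nu^2}2\le\nu^2 .\qquad∎$$

*Proof of Theorem 2.* We use the measurement of Fuchs and Caves (1995) that attains the fidelity. Let $\varrho$ and $\hat\varrho$ be the compressions of $\rho$ and $\hat\rho$ to $\mathcal S$, and define
$$\Gamma=\varrho^{-1/2}\big(\varrho^{1/2}\hat\varrho\,\varrho^{1/2}\big)^{1/2}\varrho^{-1/2}\succeq0 .$$
Then $\Gamma\varrho\Gamma=\hat\varrho$ and $\operatorname{tr}\varrho\Gamma=\sqrt F$, where $F=F(\hat\rho,\rho)$.

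Let $P_1,\dots,P_r$ be the projectors onto an orthonormal eigenbasis of $\Gamma$, with eigenvalues $\gamma_i$. Let $P_0$ be the projector onto $\mathcal S^\perp$. Put $p_i=\operatorname{tr}P_i\rho$ and $q_i=\operatorname{tr}P_i\hat\rho$; these are two probability vectors. We have $p_0=0$ and $q_i=\gamma_i^2p_i$ for $i\ge1$, so $\sum_i\sqrt{p_iq_i}=\sqrt F$. With the convention $0/0=0$,
$$1-F\le2(1-\sqrt F)=\sum_{i=0}^r(\sqrt{p_i}-\sqrt{q_i})^2\le\chi,\qquad\text{where }\chi=\sum_{i=0}^r\frac{(q_i-p_i)^2}{q_i+p_i}.$$

The matrix
$$M_0=\sum_{i=0}^r\frac{q_i-p_i}{q_i+p_i}P_i$$
belongs to $\mathcal L$. It satisfies
$$\|M_0\|\le1,\qquad\operatorname{tr}\rho M_0^2\le\chi,\qquad\operatorname{tr}M_0(\hat\rho-\rho)=\chi .$$
If $\chi>\nu^2$, then $M=\nu M_0/\sqrt\chi$ belongs to $\mathcal K$ and $\operatorname{tr}M(\hat\rho-\rho)=\nu\sqrt\chi>\nu^2$. This cannot happen on the event of Lemma 5. On that event, therefore, $1-F\le\chi\le\nu^2$. ∎

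### 4.4 Proof of the lower bound

*Proof of Proposition 1.* Let $\theta=2(1-\eta)\epsilon$ and $\rho^{(a)}=\operatorname{diag}(1-a,a,0,\dots,0)$. The environment records the basis label, 1 or 2, of every register. We describe one adversary for each of two states.

- If $\rho=\rho^{(0)}$, the adversary marks each register independently with probability $\theta/2$, and resets the marked ones to the second basis vector.
- If $\rho=\rho^{(\theta)}$, the adversary marks each register with label 2 independently with probability $1/2$, and resets the marked ones to the first basis vector.

In both cases, the adversary does nothing if there are more than $s$ marks. Condition (C2) is then satisfied.

In both cases the number of marks is binomial with mean $(1-\eta)s$. By Bernstein's inequality, it exceeds $s$ with probability at most $e^{-\eta^2s/2}$. Without the restriction on the number of marks, both adversaries would produce $(\rho^{(\theta/2)})^{\otimes n}$. Hence each corrupted state is within trace distance $e^{-\eta^2s/2}$ of this common state.

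We have $D(\rho^{(0)},\rho^{(\theta)})=\theta$, so every estimate is at distance at least $\theta/2$ from one of the two states. Under the common state, one of these two events has probability at least $1/2$. Under the corresponding corrupted state, it has probability at least $1/2-e^{-\eta^2s/2}$. This proves the first claim.

For the second claim, repeat the argument with the metric $\sqrt{1-F}$ (Gilchrist et al., 2005). The two states are at distance $\sqrt\theta$ in this metric, which gives the threshold $1-F\ge\theta/4=(1-\eta)\epsilon/2$. ∎

## References

- M. Aliakbarpour, V. Braverman, N.-H. Chia and Y. Liu. Adversarially robust quantum state learning and testing. *FOCS*, 2025.
- F. A. Berezin. General concept of quantization. *Comm. Math. Phys.* 40, 1975.
- A. Botero, M. Christandl and P. Vrana. Large deviation principle for moment map estimation. *Electron. J. Probab.* 26, 2021.
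- S. Chen, B. Huang, J. Li, A. Liu and M. Sellke. When does adaptivity help for quantum state learning? *FOCS*, 2023.
- M. Christandl and R. Renner. Reliable quantum state tomography. *Phys. Rev. Lett.* 109, 2012.
- G. De Palma, M. Fanizza, C. Mowry and R. O'Donnell. Non-iid hypothesis testing: from classical to quantum. Preprint, 2025.
- I. Diakonikolas and D. M. Kane. *Algorithmic High-Dimensional Robust Statistics*. Cambridge University Press, 2023.
- A. Edelman and N. R. Rao. Random matrix theory. *Acta Numerica* 14, 2005.
- O. Fawzi, R. Kueng, D. Markham and A. Oufkir. Learning properties of quantum states without the IID assumption. *Nature Communications* 15, 2024.
- C. A. Fuchs and C. M. Caves. Mathematical techniques for quantum communication theory. *Open Syst. Inf. Dyn.* 3, 1995.
- A. Gilchrist, N. K. Langford and M. A. Nielsen. Distance measures to compare real and ideal quantum processes. *Phys. Rev. A* 71, 2005.
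- J. Haah, A. W. Harrow, Z. Ji, X. Wu and N. Yu. Sample-optimal tomography of quantum states. *IEEE Trans. Inform. Theory* 63, 2017.
- M. Keyl. Quantum state estimation and large deviations. *Rev. Math. Phys.* 18, 2006.
- A. W. Knapp. *Representation Theory of Semisimple Groups*. Princeton University Press, 1986.
- E. Knill and R. Laflamme. Theory of quantum error-correcting codes. *Phys. Rev. A* 55, 1997.
- T. Kuwahara, I. Arad, L. Amico and V. Vedral. Local reversibility and entanglement structure of many-body ground states. *Quantum Sci. Technol.* 2, 2017.
- R. O'Donnell and J. Wright. Efficient quantum tomography. *STOC*, 2016.
- A. Pelecanos, J. Spilecki, E. Tang and J. Wright. Mixed state tomography reduces to pure state tomography. Preprint, 2025.
- A. Pelecanos, J. Spilecki and J. Wright. The debiased Keyl's algorithm: a new unbiased estimator for full state tomography. Preprint, 2025.
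- R. Renner. Symmetry of large physical systems implies independence of subsystems. *Nature Physics* 3, 2007.
- T. Scharnhorst, J. Spilecki and J. Wright. Optimal lower bounds for quantum state tomography. Preprint, 2025.
- H. Yuen. An improved sample complexity lower bound for (fidelity) quantum state tomography. *Quantum* 7, 2023.
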